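\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{center}
{\Large\textbf{Optimal rates for parameter estimation in nonlinear models\\[2pt]
driven by long-memory Gaussian noise}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
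\end{center}

\noindent\textbf{Abstract:} We consider stationary models obtained from a
long-memory Gaussian noise through smooth nonlinear dynamics and partial
observation at a fixed time step. Empirical moments in such models can
converge slowly, to Rosenblatt or higher Hermite laws. We prove that these
non-central rates never reflect a lack of information. The Fisher information
of $n$ observations grows at least linearly in every direction of the
parameter space, except in directions which imitate a change in the mean of
the noise. For noisy observations it is zero, of exact order $n$, or of exact
order $n^{2-2H}$, where $H$ is the Hurst index of one component of the noise.
We construct a moment estimator which is $\sqrt n$-consistent and
asymptotically normal for all Hurst indices in $(1/2,1)$ and all Hermite
ranks. The results apply to partially observed nonlinear equations driven by
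fractional Brownian motions.

\section{Introduction}

For a stationary Gaussian sequence with Hurst index $H>1/2$, it is well
understood which parameters are hard to estimate. The mean can only be
estimated at the rate $n^{1-H}$, while the parameters of a regular spectral
density can be estimated at the rate $\sqrt n$. Much less is known once the
noise has passed through nonlinear dynamics and is only partly observed. The
likelihood is then not explicit, and the usual estimators have a whole range
of slower rates and non-Gaussian limits. This article shows that such models
nevertheless obey the same rule as Gaussian ones.

\subsection{Context and general ideas}

Es-Sebaiy and Viens \cite{EV} estimate parameters of stationary Gaussian
sequences by polynomial variations, and apply this to linear equations driven
by fractional Brownian motion (fBm), including a partially observed one. They
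prove Berry--Esseen bounds under the normalization $\sqrt n$ when $H<3/4$.
For $H>3/4$ the limit is a Rosenblatt law, and they recover the rate
$\sqrt n$ by differencing the data. Vectors of moment conditions are studied
in \cite{BV}.

Differencing works because the model is linear. In a nonlinear model the slow
fluctuations of the noise also modulate the law of the increments, and a
generic empirical moment is slow for every $H>1/2$. The following works are
closest to the question of whether this loss can be avoided.

\begin{itemize}
\item For Gaussian observations, likelihood methods give the rule recalled
above \cite{Da,TYZ}. The preprint \cite{SV} studies local asymptotic
normality for a linear Gaussian signal observed through independent
non-Gaussian noise.

\item For polynomials of a long-memory Gaussian sequence, Giraitis and Taqqu
\cite{GT} showed that the Whittle estimator can be slower than $\sqrt n$ and
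non-Gaussian. Chen and Deo \cite{CD} found a similar loss of rate for the
method of moments in latent volatility models. They repaired it, for those
models, by a special choice of moment conditions.

\item For nonlinear ergodic equations driven by fBm, local asymptotic
normality is known under continuous observation \cite{LNT}. At a fixed time
step, Panloup, Tindel and Varvenne \cite{PTV} bound the mean squared error of
their estimator by $n^{2H-2}$ under a Lipschitz identifiability condition.
See \cite{HR} for the joint estimation of drift, volatility and Hurst index.
\end{itemize}

We know of no general result on the optimal rate in such models. Our approach
has two steps.

\begin{itemize}
\item By the reduction principle behind the non-central limit theorems
\cite{DM,Ta}, the slow part of an empirical moment is described by finitely
many Hermite coefficients. As in \cite{HH} (see also \cite{BT}), these are
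the derivatives of the moment with respect to the mean of the noise.
Following the idea of \cite{CD}, one can combine moments so as to cancel all
these coefficients.

\item The cancellation might also remove all dependence on the parameter.
This happens exactly when the derivative in the parameter is a linear
combination of the Hermite coefficients. Our main new result is that such a
relation can only involve the coefficients of \emph{first} order. We prove it
by testing the relation on products of many distant observations.
\end{itemize}

\subsection{Summary of results}

The noise has $d$ long-memory components, with covariances of order
$t^{-\alpha_c}$, where $\alpha_c=2-2H_c\in(0,1)$. A hidden stationary state
$X_t$ is a smooth functional of the noise which depends weakly on its distant
values. We observe $Y_1,\dots,Y_n$, where $Y_t$ is a possibly random and
non-invertible function of $X_t$. The parameter $\theta$ may enter every part
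of the model, including the Hurst indices.

A direction $v$ in the parameter space is a \emph{mean direction} if moving
$\theta$ along $v$ has the same first-order effect on the law of $Y$ as
adding a constant to the long-memory components of the noise. Let
$I_n(\theta,v)$ be the information in the direction $v$.

\begin{itemize}
\item If $v$ is not a mean direction, then $I_n(\theta,v)$ grows at least
linearly. If the observations are noisy, then either $I_n(\theta,v)=0$ for
all $n$, or
\[
I_n(\theta,v)\asymp
\begin{cases}
n & \text{if $v$ is not a mean direction},\\
n^{\alpha_c}\text{ for some }c & \text{if $v$ is a mean direction}
\end{cases}
\]
(Theorem \ref{info}). Thus the sums
$\alpha_{c_1}+\dots+\alpha_{c_k}$ with $k\geq2$, which govern the non-central
limit theorems, contribute no further exponents. No logarithm appears at
critical values such as $H=3/4$.

\item In an identifiable model without mean directions, one method of moments
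estimator is $\sqrt n$-consistent and asymptotically normal, whatever the
Hurst indices and the Hermite rank. If the mean of the noise is itself
unknown, the same holds for all other parameters, assuming only global and
first-order identifiability (Theorem \ref{estim}).

\item These results cover strictly dissipative equations with additive noise
in any dimension, with degenerate noise, several Hurst indices and partial
observation (Proposition \ref{sde}). In a nonlinear analogue of the partially
observed model of \cite{EV}, the empirical mean has error of order
$n^{2H-2}$, while our estimator has error $O_P(n^{-1/2})$
(Corollary \ref{cascade}).
\end{itemize}

Section \ref{wiener} collects the tools from Wiener space. Section
\ref{rates} determines the growth of the information, Section \ref{improve}
constructs the estimator, and Section \ref{appl} gives the applications. Two
technical proofs are in the Appendix.

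\section{Elements of analysis on Wiener space}\label{wiener}

We refer to \cite{NP} for the Malliavin calculus. Let $E$ be a separable
Hilbert space. The noise is a centered Gaussian family
$\xi=(\xi_t(e))_{t\in\Z,\,e\in E}$, linear in $e$, with
\[
\E[\xi_s(e)\xi_{s+t}(e')]=\langle e,R(t)e'\rangle .
\]
We assume the following bound in operator norm.

\medskip\noindent\textbf{(A1)} There are orthonormal vectors
$e_1,\dots,e_d\in E$ and numbers $\delta>0$, $a_c>0$,
$\alpha_c\in[\delta,1)$ such that
\[
\|R(t)-\Lambda(t)\|\leq C(1+|t|)^{-1-\delta},\qquad
\Lambda(t):=\sum_{c=1}^d\rho_c(t)\,e_c\otimes e_c,\qquad
\rho_c(t):=a_c(1+|t|)^{-\alpha_c}.
\]

With $E=\R$, this covers fractional Gaussian noise and ARFIMA sequences. For
equations in continuous time, let $B^1,\dots,B^{d'}$ be independent fBm's,
with $H_c>1/2$ for $c\leq d$ and $H_c=1/2$ for $c>d$. Take
\begin{equation}\label{fbm}
E=L^2([0,1];\R^{d'}),\qquad \xi_t(e)=\int_0^1e(u)\cdot dB_{t+u},
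\end{equation}
and let $e_c$ be the constant function equal to the $c$th unit vector. For
$c\leq d$, the $c$th block of $R(t)$ has kernel
$H_c(2H_c-1)|t+u'-u|^{2H_c-2}$. Hence (A1) holds with $\alpha_c=2-2H_c$.

Let $T$ be the time shift, which is ergodic since $R(t)\to0$, and let $\cH$
be the Gaussian space of $\xi$. We write $\cS$ for the set of
$F\in\mathbb D^\infty$ whose derivatives can be represented as
\[
D^jF=\sum_{t\in\Z^j}(\xi_{t_1}\otimes\dots\otimes\xi_{t_j})(D_tF)
\]
by symmetric arrays of random tensors $D_tF\in E^{\otimes j}$ such that
\[
\|F\|_{j,p}:=\sum_{t\in\Z^j}(1+|t|)^p\,
\|D_tF\|_{L^p(\Omega;E^{\otimes j})}<\infty
\qquad\text{for all }j\geq0,\ p\geq1 .
\]
By the chain rule and H\"older's inequality, $\cS$ is stable under
composition with smooth functions whose derivatives have polynomial growth.

The derivative of $F\in\cS$ with respect to the mean of the $c$th component
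of the noise is
\[
\partial_cF:=\sum_{t\in\Z}\langle D_tF,e_c\rangle
=\lim_{s\to\infty}\rho_c(s)^{-1}\langle DF,\xi_s(e_c)\rangle_{\cH}.
\]
By (A1) the limit holds in every $\mathbb D^{k,p}$. So $\partial_cF$ does not
depend on the choice of arrays and belongs to $\cS$. The operators
$\partial_c$ commute and obey the Leibniz rule. For $\beta\in\mathbb N^d$ we
define the \emph{Hermite coefficient} $J_\beta$ and the \emph{weight}
$[\beta]$ by
\[
J_\beta(F):=\E[\partial^\beta F],\qquad [\beta]:=\sum_c\beta_c\alpha_c .
\]
We write $|\beta|=\sum_c\beta_c$, and $J^c(F):=\E[\partial_cF]$ for the
coefficients of first order.

Hermite coefficients govern correlations at large distances. Given
$s_1<\dots<s_r$ and a polynomial $\Phi$ in $x_1,\dots,x_r\in\R^d$, put
\[
\cE_s[\Phi]:=\exp\Big(\sum_{i<j}\sum_c
a_c(s_j-s_i)^{-\alpha_c}\nabla_{i,c}\nabla_{j,c}\Big)\Phi\,\Big|_{x=0},
\qquad \nabla_{i,c}=\frac{\partial}{\partial x_{i,c}} .
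\]

\begin{lemma}\label{corr}
(1) For $F,F'\in\cS$,
\[
\Cov(F,F'\circ T^t)=\sum_{0<|\beta|\leq2/\delta}
J_\beta(F)J_\beta(F')\frac{\rho(t)^\beta}{\beta!}
+O\big(\|F\|_*\|F'\|_*(1+|t|)^{-1-\delta}\big).
\]
Here $\|\cdot\|_*$ is a finite sum of norms $\|\cdot\|_{j,p}$ depending only
on $\delta$. The implied constant depends only on $d$, $\delta$ and upper
bounds for $C$ and the $a_c$.

(2) Let $s_1<\dots<s_r$ be integers and $w_1,\dots,w_r\in[0,1]$. Let
$F_{i,L}$ be bounded in $\cS$, and suppose that there are polynomials $P_i$
on $\R^d$ such that, as $L\to\infty$,
\[
L^{(w_i-[\beta])/2}J_\beta(F_{i,L})\longrightarrow\nabla^\beta P_i(0)
\qquad\text{for all }\beta\in\mathbb N^d .
\]
Then
\[
L^{(w_1+\dots+w_r)/2}\,\E\prod_{i=1}^rF_{i,L}\circ T^{Ls_i}
\longrightarrow\cE_s[P_1\otimes\dots\otimes P_r].
\]
The noise may depend on $L$, provided that (A1) holds with the same $C$ and
$\delta$, with coefficients $a_c+o(1)$ and exponents $\alpha_c+o(1/\log L)$.
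\end{lemma}

The next statement is a version for $\cS$ of the theorem of Breuer and Major
\cite{BM}. Normal laws are allowed to be degenerate.

\begin{proposition}\label{clt}
If $F\in\cS$ and $J_\beta(F)=0$ whenever $[\beta]\leq1$, then
$n^{-1/2}\sum_{t=0}^{n-1}F\circ T^t$ converges in law to a centered normal
variable.
\end{proposition}

Both results are proved in the Appendix.

\section{Optimal rates for nonlinear stationary models}\label{rates}

\subsection{Notation and basic question}

Let $\Theta$ be an open subset of a Euclidean space. For each
$\theta\in\Theta$ we are given a noise $\xi^\theta$ and a state
$X_t^\theta=X_0^\theta\circ T^t\in\R^k$. Throughout, (A1) holds with $C$ and
$\delta$ independent of $\theta$, and we assume the following.

\medskip\noindent\textbf{(A2)} The coordinates of $X_0^\theta$ are bounded in
$\cS$, uniformly in $\theta$.

\medskip\noindent\textbf{(A3)} The functions $a_c(\theta)$ and
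$\alpha_c(\theta)$ are smooth and bounded, with bounded derivatives. The
noises can be defined on one probability space in such a way that each map
$\theta\mapsto\partial^\beta X_t^\theta$ is smooth into every $L^p$, with
derivatives bounded uniformly in $\theta$ and $t$.

\medskip
Given the noise, the observations $Y_t$ are independent, with laws
$K(X_t,\cdot)$. We call the Markov kernel $K$ the \emph{sensor}. Unknown
parameters of the sensor can be appended to $X_t$ as constant coordinates. We
fix a vector space $\cT$ of test functions, containing the constants, such
that for $\varphi\in\cT$ the function $K\varphi$ is smooth, and all its
derivatives and all the functions $K|\varphi|^p$ have polynomial growth.

The sensor is \emph{regular} if, for some function $\iota$ of polynomial
growth,
\begin{equation}\label{regular}
|\nabla K\varphi(x)|^2\leq\iota(x)\Var_{K(x,\cdot)}(\varphi)
\qquad\text{for all }\varphi\in\cT,\ x\in\R^k .
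\end{equation}
This is what we mean by noisy observations. Here are the main examples, in
which $h$ is smooth with derivatives of polynomial growth.
\begin{itemize}
\item $Y_t=h(X_t)$. One can take for $\cT$ the polynomials, or all smooth
functions with derivatives of polynomial growth.
\item $Y_t=h(X_t)+N_t$, with independent standard normal $N_t$. This sensor
is regular, and $\cT$ can be all measurable functions of polynomial growth.
\item $Y_t$ is any measurable function of $h(X_t)+N_t$, for instance a sign
or a count. This sensor is regular, and $\cT$ can be all bounded measurable
functions.
\end{itemize}

Let $\cA_n$ be the linear span of the products
$\varphi_1(Y_1)\cdots\varphi_n(Y_n)$ with $\varphi_t\in\cT$, and let
$\cA=\bigcup_n\cA_n$. For $g\in\cA$, the conditional expectation
$G=\E_\theta[g\mid\xi]$ belongs to $\cS$, and we set
$J_\beta(g):=J_\beta(G)$. By (A3), this is a smooth function of $\theta$ with
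bounded derivatives. We write $g\circ T^t$ for $g$ evaluated on
$Y_{t+1},Y_{t+2},\dots$

For a direction $v$, define
\[
\dot J_v(g):=\frac{d}{d\varepsilon}\E_{\theta+\varepsilon v}[g]
\Big|_{\varepsilon=0},\qquad
I_n(\theta,v):=\sup_{g\in\cA_n}\frac{\dot J_v(g)^2}{\Var_\theta(g)},
\]
with $0/0=0$. This is the variational form of the Fisher information. It
equals the variance of the score whenever the model is differentiable in
quadratic mean and $\cA_n$ is dense in $L^2(Y_1,\dots,Y_n)$. Our question is
how fast it grows.

We say that $v$ is a \emph{mean direction} at $\theta$ if, as linear forms on
$\cA$,
\[
\dot J_v\in\Span\{J^1,\dots,J^d\}.
\]
It is \emph{null} if $\dot J_v=0$, in which case $I_n(\theta,v)=0$ for all
$n$. For a mean direction which is not null, let $\alpha(v)$ be the smallest
$\kappa$ such that $\dot J_v\in\Span\{J^c:\alpha_c\leq\kappa\}$. It is one of
the $\alpha_c$.

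\subsection{Rigidity of the Hermite coefficients}

\begin{theorem}\label{rigid}
Fix $\theta$, $v$ and $\kappa\in(0,1]$. If
$\dot J_v\in\Span\{J_\beta:0<[\beta]\leq\kappa\}$ as linear forms on $\cA$,
then $\dot J_v\in\Span\{J^c:\alpha_c\leq\kappa\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of a test function.} Order the indices with
$0<[\beta]\leq\kappa$ by listing first those with $|\beta|=1$, and then the
others by nondecreasing weight. Among all representations
\begin{equation}\label{relation}
\dot J_v=\sum_\beta A_\beta J_\beta ,
\end{equation}
choose one in which the last index $\beta^*$ with a nonzero coefficient comes
as early as possible. If the conclusion fails, then $|\beta^*|\geq2$. We
derive a contradiction.

By minimality, $J_{\beta^*}$ is not a linear combination of its predecessors.
So there is $g\in\cA$ with $J_{\beta^*}(g)=1$ on which all predecessors
vanish. After subtracting a constant, $\E_\theta g=0$. Put $w=[\beta^*]$ and
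$b=A_{\beta^*}\neq0$. Then
\begin{equation}\label{single}
J_\beta(g)=0\ \text{ if }[\beta]<w,\qquad
A_\beta J_\beta(g)=0\ \text{ if }\beta\neq\beta^*,\qquad \dot J_v(g)=b .
\end{equation}
Define the polynomials
\[
P(x)=\sum_{[\beta]=w}J_\beta(g)\frac{x^\beta}{\beta!},\qquad
A(x)=\sum_{[\beta]=w}A_\beta x^\beta ,
\]
so that $A(\nabla)P=b$. Fix integers $0\leq s_1<\dots<s_r$. For large $L$,
the factors of
\[
g_L:=\prod_{i=1}^r g\circ T^{Ls_i}
\]
involve disjoint sets of times. Hence $g_L\in\cA$ and
$\E[g_L\mid\xi]=\prod_iG\circ T^{Ls_i}$. We evaluate both sides of
\eqref{relation} on $g_L$.

\emph{Step 2: the left-hand side.} Let
\[
\Psi_L(\varepsilon):=L^{rw/2}\,\E_{\theta+\varepsilon L^{-w/2}v}[g_L].
\]
At this parameter value, $J_0(g)=\varepsilon bL^{-w/2}+O(L^{-w})$, and
$J_\beta(g)=O(L^{-w/2})$ for $0<[\beta]<w$. Lemma \ref{corr}(2) with $w_i=w$
therefore gives
$\Psi_L(\varepsilon)\to\cE_s[(P+\varepsilon b)^{\otimes r}]$ for every
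$\varepsilon$.

By (A3) and H\"older's inequality, the derivatives of
$\theta\mapsto\E_\theta g_L$ are bounded uniformly in $L$. Thus
$\Psi_L^{(r+1)}=O(L^{-w/2})$ on $[-1,1]$, and $\Psi_L$ is within $o(1)$ of
its Taylor polynomial of degree $r$ there. These polynomials converge
pointwise, so their coefficients converge. In particular
\begin{equation}\label{left}
L^{(r-1)w/2}\dot J_v(g_L)=\Psi_L'(0)\longrightarrow
\sum_{i=1}^r\cE_s\big[A(\nabla_i)P^{\otimes r}\big].
\end{equation}

\emph{Step 3: the right-hand side.} For $[\beta]\leq w$, expand
$J_\beta(g_L)$ by the Leibniz rule. Apply Lemma \ref{corr}(2) to the factors
$\partial^{\beta_i}G$, with $w_i=w-[\beta_i]$ and $P_i=\nabla^{\beta_i}P$.
This gives
\[
L^{(rw-[\beta])/2}J_\beta(g_L)\longrightarrow
\cE_s\big[(\nabla_1+\dots+\nabla_r)^\beta P^{\otimes r}\big].
\]
Any term of \eqref{relation} with $[\beta]>w$ and $A_\beta\neq0$ is a
first-order coefficient $J^c$, and $J^c(g)=0$. For the factor $\partial_cG$
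we may then take $w_i=0$ and $P_i=0$, which shows that
$J^c(g_L)=o(L^{-(r-1)w/2})$. Comparing with \eqref{left}, we obtain
\begin{equation}\label{identity}
\cE_s[\Phi]=0,\qquad\text{where }
\Phi:=\Big(A(\nabla_1+\dots+\nabla_r)-\sum_iA(\nabla_i)\Big)P^{\otimes r}.
\end{equation}

\emph{Step 4: separation of the terms.} For an array $u=(u_{ij})_{i<j}$ of
nonnegative numbers, set
\[
C(u):=\prod_{i<j}\Big(\sum_{[\gamma]=u_{ij}}\frac{a^\gamma}{\gamma!}
\nabla_i^\gamma\nabla_j^\gamma\Big)\Phi\,\Big|_{x=0}.
\]
Then \eqref{identity} reads
\[
\sum_uC(u)\prod_{i<j}(s_j-s_i)^{-u_{ij}}=0 .
\]
Every monomial of $\Phi$ has total weight $(r-1)w$. So the sum is finite, and
its nonzero terms satisfy $\sum u_{ij}=(r-1)w/2$. By homogeneity, translation
invariance and continuity, the identity holds for all real $s_1<\dots<s_r$.

Continue it analytically in $\mathbb C^r$ with the hyperplanes $\{s_i=s_j\}$
removed. A loop around one hyperplane multiplies each term by
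$\exp(-2\pi\mathrm i\,u_{ij})$. Joint eigenvectors with different eigenvalues
are linearly independent, so the sum over each class of arrays modulo $1$
vanishes separately. Suppose that $u^*$ has all entries in $[0,1)$ and sum
$(r-1)w/2$. Any array in its class satisfies $u_{ij}\geq u^*_{ij}$ and has
the same sum, so it equals $u^*$. Therefore $C(u^*)=0$.

\emph{Step 5: chains.} Choose $c$ with $\beta^*_c\geq1$. Since
$|\beta^*|\geq2$, both $\alpha_c$ and $w-\alpha_c$ lie in $(0,1)$. Take
$r=2m+1$ with $m\geq1$, and let
\[
u^*_{12}=u^*_{34}=\dots=\alpha_c,\qquad
u^*_{23}=u^*_{45}=\dots=w-\alpha_c ,
\]
all other entries being zero. Step 4 gives $C(u^*)=0$.

We now compute this coefficient. Each copy of $P$ must be differentiated with
total weight exactly $w$. The chain already does this at the vertices
$2,\dots,r-1$. So the operator in the definition of $\Phi$ must act with
weight $w-\alpha_c$ at vertex $1$ and with weight $\alpha_c$ at vertex $r$.
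In particular the terms $A(\nabla_i)$ contribute nothing. Put
$p_\gamma=\sqrt{a^\gamma/\gamma!}$. On matrices indexed by
$[\gamma]=\alpha_c$ and $[\eta]=w-\alpha_c$, define
\[
M_{\gamma\eta}:=p_\gamma p_\eta J_{\gamma+\eta}(g),\qquad
\ell(N):=\sum_{\gamma,\eta}\frac{(\gamma+\eta)!}{\gamma!\,\eta!}\,
A_{\gamma+\eta}\frac{N_{\gamma\eta}}{p_\gamma p_\eta}.
\]
Summing along the chain is matrix multiplication, and gives
\[
0=C(u^*)=\ell\big((MM^\top)^mM\big)\qquad\text{for every }m\geq1 .
\]
Choose a polynomial $f$ with $f(0)=0$ and $f=1$ at the nonzero eigenvalues of
$MM^\top$. Then $M=f(MM^\top)M$, so $\ell(M)=0$. But by \eqref{single},
\[
\ell(M)=b\sum_{\gamma+\eta=\beta^*,\ [\gamma]=\alpha_c}
\frac{\beta^*!}{\gamma!\,\eta!}\neq0 .
\]
This is the desired contradiction.
\end{proof}

\subsection{Growth of the information}

\begin{theorem}\label{info}
Fix $\theta\in\Theta$ and a direction $v$ which is not null.
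\begin{enumerate}
\item[(1)] If $v$ is not a mean direction, then
$\liminf_n n^{-1}I_n(\theta,v)>0$.
\item[(2)] If $v$ is a mean direction, then
$\liminf_n n^{-\alpha(v)}I_n(\theta,v)>0$.
\item[(3)] If the sensor is regular, then $I_n(\theta,v)\asymp n$ in the
first case and $I_n(\theta,v)\asymp n^{\alpha(v)}$ in the second, as
$n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Theorem \ref{rigid} with $\kappa=1$ provides $g\in\cA_\ell$, for
some $\ell$, with $\dot J_v(g)=1$ and $J_\beta(g)=0$ for $0<[\beta]\leq1$.
The statistic $S=\sum_{t=0}^{n-\ell}g\circ T^t$ belongs to $\cA_n$ and
satisfies $\dot J_v(S)=n-\ell+1$. For $t\geq\ell$ we have
$\Cov(g,g\circ T^t)=\Cov(G,G\circ T^t)$, so Lemma \ref{corr}(1) gives
$\Var(S)=O(n)$. This proves (1).

In case (2), apply Theorem \ref{rigid} with $\kappa$ just below $\alpha(v)$.
We obtain $g$ with $\dot J_v(g)=1$ and $J_\beta(g)=0$ for
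$0<[\beta]<\alpha(v)$. Now $\Var(S)=O(n^{2-\alpha(v)})$, which proves (2).

For (3), let $g\in\cA_n$ and write $G=q(X_1,\dots,X_n)$. Fix
$x=(x_1,\dots,x_n)$. Let $\varphi_t\in\cT$ be obtained by integrating $g$
against $K(x_s,\cdot)$ for all $s\neq t$. Then
$\nabla_tq(x)=\nabla K\varphi_t(x_t)$. By independence, the variances of the
$\varphi_t$ under $K(x_t,\cdot)$ add up to at most $\Var(g\mid X=x)$. Hence
\eqref{regular} and the Cauchy--Schwarz inequality give, for any random
vectors $r_t$,
\begin{equation}\label{cr}
\Big|\E\sum_{t=1}^n\nabla_tq(X)\cdot r_t\Big|^2
\leq C\Var(g)\sum_{t=1}^n\|r_t\|_{L^4}^2 .
\end{equation}
Taking for $r_t$ the derivative of $X_t^\theta$ along $v$, we get
$I_n(\theta,v)\leq Cn$.

It remains to show that $J^c(g)^2\leq Cn^{\alpha}\Var(g)$, where
$\alpha=\alpha_c$. We use the classical fact that
$\int_{-3}^3(9-y^2)^{(\alpha-1)/2}|x-y|^{-\alpha}dy$ is constant for
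$|x|<3$ (see \cite{NVV}). Mollifying and normalizing, we find
$\psi\in C_c^\infty(\R)$ such that the bounded function
\[
\chi(x):=a_c\int\psi(y)|x-y|^{-\alpha}dy
\]
equals $1$ on $[-2,2]$. Put
\[
h:=n^{\alpha-1}\sum_u\psi(u/n)\,\xi_u(e_c),\qquad
z_s:=n^{\alpha-1}\sum_u\psi(u/n)\,R(u-s)e_c .
\]
Then $\E[\xi_s(e)h]=\langle e,z_s\rangle$. By (A1) and a comparison of the
sum with the integral, $z_s=\chi(s/n)e_c+O(n^{\alpha-1})$ uniformly in $s$.
It follows that $\E h^2=O(n^\alpha)$. By (A2), it also follows that
\[
r_t:=\partial_cX_t-\langle DX_t,h\rangle_{\cH}
=\sum_s\langle D_sX_t,e_c-z_s\rangle
\]
is $O(n^{\alpha-1})$ in $L^4$, uniformly for $1\leq t\leq n$. Gaussian
integration by parts gives
\[
J^c(g)=\Cov(g,h)+\E\sum_{t=1}^n\nabla_tq(X)\cdot r_t .
\]
By \eqref{cr}, $J^c(g)^2\leq C(n^\alpha+n^{2\alpha-1})\Var(g)$. Since
$\alpha<1$, this completes the proof.
\end{proof}

When the long memory is visible in the observations, the Hurst index cannot
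vary along a mean direction.

\begin{proposition}\label{hurst}
Suppose that all the $\alpha_c$ equal one function $\alpha(\theta)$, and that
$J_\beta\neq0$ on $\cA$ at $\theta$ for some $\beta$ with $0<[\beta]\leq1$.
Then $v\cdot\nabla\alpha(\theta)=0$ for every mean direction $v$.
\end{proposition}

\begin{proof}
Choose $g$ with $\E_\theta g=0$ such that
$w:=\min\{[\beta]:J_\beta(g)\neq0\}\leq1$. Apply Lemma \ref{corr}(1) to
$\Cov(g,g\circ T^t)$ at all parameters near $\theta$. The remainder is
$O(t^{-1-\delta})$, and its derivatives of every order in $\theta$ are
bounded uniformly in $t$. By the Landau--Kolmogorov interpolation inequality,
its first derivative is $O(t^{-1})$. Differentiating the main term, we find
\[
\dot J_v\big(g\,(g\circ T^t)\big)
=-C'\,(v\cdot\nabla\alpha)\,t^{-w}\log t+O(t^{-w}),\qquad C'>0 .
\]
On the other hand, the same lemma gives
\[
J^c\big(g\,(g\circ T^t)\big)
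=\Cov(\partial_cG,G\circ T^t)+\Cov(G,\partial_cG\circ T^t)=O(t^{-w}).
\]
For a mean direction, the logarithmic term must therefore vanish.
\end{proof}

\section{Attaining the optimal rate}\label{improve}

Write $\theta=(\vartheta,\mu)$, where $\mu$ is either absent or is the mean
of the noise. The latter means that $\mu\in\R^d$, that $\xi^\theta$ does not
depend on $\mu$, and that
$\frac{\partial}{\partial\mu_c}\partial^\beta X_t=\partial_c\partial^\beta X_t$
for all $c$ and $\beta$. Let $\Theta_0\subset\Theta$ be compact. We assume
\emph{identifiability}: any two points of $\Theta_0$ are separated by
$\E_\theta g$ for some $g\in\cA$.

\subsection{The estimator}

The finite set $\cB^*=\{\beta:0<|\beta|\leq1/\delta\}$ contains every nonzero
index of weight at most $1$, whatever $\theta$ is. To $g\in\cA$ associate the
continuous function
\[
\theta\mapsto\big(\E_\theta g,\ \nabla\E_\theta g,\
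(J_\beta(g))_{\beta\in\cB^*}\big)
\]
on $\Theta_0$. By separability, there are $g_l\in\cA_{\ell_l}$, $l\geq1$,
whose functions are uniformly dense among all those obtained in this way.

Let $C_l$ bound, uniformly in $\theta$, the quantities
$\ell_l\|g_l\|_{L^2}$ and $\|G_l\|_*$, and the derivatives of order at most
$1+2/\delta$ of $J_\beta(g_l)$ for $\beta\in\cB^*\cup\{0\}$. We multiply each
$g_l$ by a small positive constant so that $\sum_lC_l^2<\infty$. Define
vectors of $\ell^2$ by
\[
\bJ_\beta(\theta):=\big(J_\beta(g_l)\big)_{l\geq1},\qquad
Q_n:=\Big(\frac1n\sum_{t=0}^{n-\ell_l}g_l\circ T^t\Big)_{l\geq1}.
\]
The map $\bJ_0$ is injective on $\Theta_0$. At each $\theta\in\Theta_0$, the
partial derivatives of $\bJ_0$ and the vectors $\bJ_\beta$, $\beta\in\cB^*$,
satisfy exactly the same linear relations as the corresponding forms on
$\cA$. Any finite family $(g_l)$ with these two properties can be used
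instead.

We treat the slow fluctuations of the noise as nuisance parameters. Let
$(\hat\theta_n,\hat\zeta)$ be a measurable minimizer of
\begin{equation}\label{contrast}
\Big\|Q_n-\bJ_0(\theta)-\sum_{\beta\in\cB^*}\zeta_\beta\bJ_\beta(\theta)
\Big\|_{\ell^2}
\quad\text{over }\theta\in\Theta_0,\quad
|\zeta_\beta|\leq n^{-[\beta]_\theta/2}\log n .
\end{equation}
Here $[\beta]_\theta$ is the weight computed at $\theta$.

\subsection{Asymptotic distribution}

\begin{theorem}\label{estim}
Let $\theta=(\vartheta,\mu)$ be an interior point of $\Theta_0$ at which
every mean direction has zero $\vartheta$-component. If $\mu$ is present,
assume also that $J^1,\dots,J^d$ are linearly independent at $\theta$. Then
$\sqrt n(\hat\vartheta_n-\vartheta)$ converges in law to a centered normal
vector. If $\mu$ is present, then
$\hat\mu_{n,c}-\mu_c=O_P(n^{-\alpha_c/2+\eta})$ for every $\eta>0$.
\end{theorem}

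When $\mu$ is present, the two hypotheses say exactly that no nonzero
direction is null. For a regular sensor the first hypothesis cannot be
dropped: if it fails, Theorem \ref{info} shows that the Cram\'er--Rao bound
for $\vartheta$ is of larger order than $1/n$.

\begin{proof}
Unless another argument is shown, weights and vectors $\bJ_\beta$ are taken
at the true $\theta$. Let $\cB=\{\beta:0<[\beta]\leq1\}$, and let
$\kappa\in(1,2)$ be the smallest weight exceeding $1$.

\emph{Step 1: expansion of $Q_n$.} Let $W_\beta$ be the Wick product of the
variables $\xi_0(e_c)$ with multiplicities $\beta_c$, divided by $\beta!$.
Then $J_\gamma(W_\beta)=\mathbf 1_{\gamma=\beta}$. By Lemma \ref{corr}(1),
for $\beta\in\cB$,
\[
\zeta_{n,\beta}:=\frac1n\sum_{t=0}^{n-1}W_\beta\circ T^t
=O_P\big(n^{-[\beta]/2}\sqrt{\log n}\big).
\]
Define $Z_n$ by
\begin{equation}\label{expansion}
Q_n=\bJ_0+\sum_{\beta\in\cB}\zeta_{n,\beta}\bJ_\beta+n^{-1/2}Z_n .
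\end{equation}
We claim that $Z_n$ converges in law in $\ell^2$ to a centered Gaussian
vector $Z$.

For $g\in\cA$, Proposition \ref{clt} applies to
$G-\sum_{[\beta]\leq1}J_\beta(g)W_\beta$. Given $\xi$, the variables
$(g-G)\circ T^t$ are centered and have a finite range of dependence. By the
ergodic theorem, the time averages of their conditional covariances and
fourth moments converge almost surely to constants. Lyapunov's theorem for
finitely dependent variables shows that their normalized sum is conditionally
asymptotically normal, with a deterministic variance. The two normalized sums
therefore converge jointly to independent normal variables. This proves the
convergence of the finite-dimensional marginals of $Z_n$. Lemma
\ref{corr}(1) gives $\sup_n\E Z_{n,l}^2\leq C(\theta)C_l^2$, so $Z_n$ is
tight and the claim follows.

\emph{Step 2: consistency and linearization.} With probability tending to
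one, $(\theta,\zeta_n)$ is admissible in \eqref{contrast}, where we put
$\zeta_{n,\beta}=0$ outside $\cB$. Hence the residual vector $\hat r$ at the
minimizer is $O_P(n^{-1/2})$. Admissible vectors $\zeta$ tend to zero
uniformly, so $\bJ_0(\hat\theta_n)\to\bJ_0(\theta)$, and thus
$\hat\theta_n\to\theta$, in probability.

Let $m=\hat\mu_n-\mu$, with $m=0$ if $\mu$ is absent. Fix $\eta>0$ so small
that $\kappa(1/2-\eta)>1/2$, and set
\[
\tau:=\max\big(n^{-1/2+\eta},\ \max_c|m_c|^{1/\alpha_c}\big)=o_P(1).
\]
By consistency, $\hat\zeta_\beta$ and $\zeta_{n,\beta}$ are
$o_P(\tau^{[\beta]})$. Let $\mathsf D$ be the derivative of $\bJ_0$ in
$\vartheta$. We expand to first order in $\vartheta$ and by Taylor's formula
in $\mu$, using $\partial_\mu^\gamma\bJ_\beta=\bJ_{\beta+\gamma}$. This gives
\begin{equation}\label{residual}
\hat r=n^{-1/2}Z_n-\mathsf D(\hat\vartheta_n-\vartheta)
-\sum_{\beta\in\cB}\Big(\frac{m^\beta}{\beta!}+o_P(\tau^{[\beta]})\Big)
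\bJ_\beta+o_P(|\hat\vartheta_n-\vartheta|)+O_P(\tau^\kappa).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of
$\Span\{\bJ_\beta:\beta\in\cB\}$. By Theorem \ref{rigid} and the first
hypothesis, $\Pi\mathsf D$ is injective. Applying $\Pi$ to \eqref{residual},
we get
\begin{equation}\label{prelim}
|\hat\vartheta_n-\vartheta|=O_P(n^{-1/2}+\tau^\kappa)=o_P(\tau).
\end{equation}

\emph{Step 3: the mean of the noise.} Suppose that $\mu$ is present. We show
that $m_c=o_P(\tau^{\alpha_c})$, by induction over the values $\alpha$ of the
exponents in increasing order. By \eqref{prelim}, the sum over $\cB$ in
\eqref{residual} is $o_P(\tau)$. Its terms with $[\beta]>\alpha$ are
$o_P(\tau^\alpha)$. By the induction hypothesis, so are those with
$[\beta]=\alpha$ and $|\beta|\geq2$. Thus $\sum_{\alpha_c=\alpha}m_c\bJ^c$ is
within $o_P(\tau^\alpha)$ of $\Span\{\bJ_\beta:0<[\beta]<\alpha\}$.

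The vectors $\bJ^c$ with $\alpha_c=\alpha$ are linearly independent modulo
this span. Indeed, every combination of the $J^c$ is a derivative in a
direction of $\mu$, so by Theorem \ref{rigid} a dependence would contradict
the second hypothesis. This completes the induction.

Consequently $\max_c|m_c|^{1/\alpha_c}=o_P(\tau)$, so $\tau=n^{-1/2+\eta}$
with probability tending to one. This proves the assertion on $\hat\mu_n$.

\emph{Step 4: the limit law.} Whether or not $\mu$ is present, we now have
$\tau^\kappa=o_P(n^{-1/2})$. By \eqref{residual} and \eqref{prelim},
$\hat h:=\sqrt n(\hat\vartheta_n-\vartheta)$ is tight and
\[
\sqrt n\,\Pi\hat r=\Pi(Z_n-\mathsf D\hat h)+o_P(1).
\]
Let $h_n=(\mathsf D^*\Pi\mathsf D)^{-1}\mathsf D^*\Pi Z_n$, and choose
$k_{n,\beta}=O_P(1)$ such that
\[
\sum_{\beta\in\cB}k_{n,\beta}\bJ_\beta=(1-\Pi)(Z_n-\mathsf Dh_n).
\]
The point $(\vartheta+n^{-1/2}h_n,\ \mu,\ \zeta_n+n^{-1/2}k_n)$ is admissible
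with probability tending to one. Its residual is
$n^{-1/2}\big(\Pi(Z_n-\mathsf Dh_n)+o_P(1)\big)$. By minimality,
\[
\|\Pi(Z_n-\mathsf D\hat h)\|^2\leq\|\Pi(Z_n-\mathsf Dh_n)\|^2+o_P(1).
\]
The two squared norms differ by $\|\Pi\mathsf D(\hat h-h_n)\|^2$. Hence
$\hat h=h_n+o_P(1)$, and $\hat h$ converges in law to
$(\mathsf D^*\Pi\mathsf D)^{-1}\mathsf D^*\Pi Z$.
\end{proof}

\begin{remark}
Optimality here refers to the rate. We do not claim that the limiting
covariance is minimal, and we do not prove a Berry--Esseen bound for
$\hat\vartheta_n$.
\end{remark}

\section{Applications to partially observed fractional equations}\label{appl}

\subsection{General case}

With $B$ as in \eqref{fbm}, consider the stationary solution in $\R^k$ of
\begin{equation}\label{eq}
dX_t=b_\theta(X_t)\,dt+\sigma_\theta\,dB_t ,
\end{equation}
observed at integer times through a sensor. The matrix $\sigma_\theta$ may be
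degenerate. We make the following assumptions.
\begin{itemize}
\item The functions $H_c(\theta)$, $\sigma_\theta$, $b_\theta(0)$ and
$\nabla_xb_\theta(x)$ are smooth and bounded, together with all their
derivatives. For $c\leq d$, the values of $H_c$ lie in a compact subset of
$(1/2,1)$.
\item For some $\lambda>0$ and some inner product on $\R^k$, we have
$\langle\nabla_xb_\theta(x)z,z\rangle\leq-\lambda|z|^2$ for all
$\theta,x,z$.
\end{itemize}
An unknown mean of the noise is included by replacing $dB^c_t$ with
$dB^c_t+\mu_c\,dt$.

\begin{proposition}\label{sde}
Equation \eqref{eq} satisfies (A1)--(A3). Hence Theorems \ref{info} and
\ref{estim} apply to it.
\end{proposition}

\begin{proof}
We checked (A1) in Section \ref{wiener}. The bounds below hold for the
solution started at time $-N$, uniformly in $N$. They pass to the stationary
solution, which is its limit in every $L^p$. The propagator $\Gamma(t,s)$ of
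the equation $z'=\nabla_xb_\theta(X_t)z$ satisfies
$\|\Gamma(t,s)\|\leq e^{-\lambda(t-s)}$.

Let $O$ be the stationary solution of $dO=-O\,dt+dB$. Then
$U=X-\sigma_\theta O$ solves the ordinary differential equation
\[
U'=b_\theta(U+\sigma_\theta O)+\sigma_\theta O .
\]
By dissipativity, $U$ and $X$ are bounded in every $L^p$.

For (A2), we have $D_uX_t=\Gamma(t,u)\sigma_\theta\mathbf 1_{u\leq t}$, as in
\cite{HNZ}. We claim that
\[
|D^j_{u_1,\dots,u_j}X_t|\leq C_je^{-\lambda(t-\min u_i)}
\mathbf 1_{\max u_i\leq t}.
\]
For $j\geq2$, this derivative equals
$\int_{\max u_i}^t\Gamma(t,s)f_s\,ds$. Here $f_s$ is a sum, over the
partitions of $\{u_1,\dots,u_j\}$ into at least two blocks, of a bounded
derivative of $b_\theta$ applied to the corresponding derivatives of $X_s$.
By induction,
$|f_s|\leq Ce^{-\lambda(s-\min u_i)}e^{-\lambda(s-\max u_i)}$, and the claim
follows. Restricting these kernels to unit cubes gives (A2).

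For (A3), represent the coordinates of $O$ by the spectral integrals
\[
O^c_t=C(H_c)\int_\R e^{\mathrm ity}\,
\frac{|y|^{1/2-H_c}}{1+\mathrm iy}\,\widetilde W^c(dy),
\]
with white noises $\widetilde W^c$ which do not depend on $\theta$. Then $O$
has a version which is smooth in $\theta$, and its derivatives are stationary
Gaussian processes with bounded variances. Each derivative in $\theta$ of
$U$ solves a linear equation $z'=\nabla_xb_\theta(X)z+f$. So does each
$\partial^\beta X$ with $\beta\neq0$, and each of its derivatives in
$\theta$. In every case $f$ is bounded by a polynomial in $X$, the
derivatives of $O$, and derivatives of lower order. Since
$\|z_t\|_{L^p}\leq\lambda^{-1}\sup_s\|f_s\|_{L^p}$, (A3) follows by
induction.
\end{proof}

\subsection{An equation driven by a hidden fractional equation}

The partially observed model of \cite{EV} is an Ornstein--Uhlenbeck process
driven by a hidden fractional one. Consider the nonlinear analogue
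\begin{equation}\label{two}
dV_t=b_1(V_t)\,dt+dB^H_t,\qquad
dS_t=\big(\vartheta f(V_t)+b_2(S_t)\big)dt+dW_t,\qquad Y_t=S_t+N_t .
\end{equation}
Here $W$ is a Brownian motion, the $N_t$ are standard normal, and all the
noises are independent. The functions $b_1,b_2,f$ have bounded derivatives of
all orders $\geq1$, and $b_1',b_2'\leq-\lambda<0$. We assume that $b_1$ is
odd and that $f$ is even and positive. The parameter $\vartheta$ ranges over
a compact subinterval of $(0,\infty)$.

\begin{corollary}\label{cascade}
(1) For every known $H\in(1/2,1)$, the information on $\vartheta$ is of exact
order $n$. At every interior point, $\sqrt n(\hat\vartheta_n-\vartheta)$ is
asymptotically normal.

(2) Let $b_1(x)=b_2(x)=-x$ and $f(x)=\sqrt{1+x^2}$, and let $H$ be unknown in
a compact subinterval of $(3/4,1)$. Then the same conclusions hold for the
pair $(\vartheta,H)$, although the empirical mean of $Y$ has variance of
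order $n^{4H-4}$.
\end{corollary}

\begin{proof}
The pair $X=(V,S)$ is dissipative for the squared norm $Cv^2+s^2$ with $C$
large, and the sensor is regular. Replacing $B^H$ by $-B^H$ changes $V$ into
$-V$ and leaves $S$ unchanged. Hence $J^1=0$ on $\cA$, and every mean
direction is null. Moreover
\[
\frac{\partial}{\partial\vartheta}\E Y_0
=\E\int_{-\infty}^0\exp\Big(\int_u^0b_2'(S_r)\,dr\Big)f(V_u)\,du>0 .
\]
So $\vartheta$ is identifiable and its direction is not null. This proves
(1).

In case (2), $\partial_1V_t=1$, so
$\E[\partial_1^2S_0]=\vartheta\,\E f''(V_0)>0$. By Lemma \ref{corr}(1),
$\Cov(Y_0,Y_t)\sim Ct^{4H-4}$ with $C>0$. This gives the variance of the
empirical mean. It also shows that the law of $Y$ determines $H$, after which
$\E Y_0$ determines $\vartheta$. By Proposition \ref{hurst}, a mean direction
has zero $H$-component, and it then vanishes by the first part. Theorems
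\ref{info} and \ref{estim} apply.
\end{proof}

\section{Appendix}

Both proofs use diagrams, that is, multigraphs without loops. Vertex $i$
carries a time $t_i$ and an array of tensors with one slot for each incident
edge. An edge between $i$ and $j$ contracts two slots through the inner
product of $\cH$. In terms of arrays, it applies $R(t_j-t_i+x)$, where $x$ is
the difference of the two array indices. Treating the cases $|x|\leq|t|/2$
and $|x|>|t|/2$ separately, we deduce from (A1) that
\begin{equation}\label{edge}
\|R(t+x)-\Lambda(t)\|\leq C(1+|x|)^2(1+|t|)^{-1-\delta}.
\end{equation}
Accordingly, we split each edge into $d+1$ kinds.
\begin{itemize}
\item A \emph{long} edge of color $c$ carries
$\rho_c(t_j-t_i)\,e_c\otimes e_c$ and has weight $\alpha_c$.
\item A \emph{short} edge carries the difference in \eqref{edge} and has
weight $1+\delta$.
\end{itemize}

A contraction of tensors along a diagram is bounded by the product of their
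Hilbert--Schmidt norms and of the operator norms on the edges. To see this,
absorb each operator into one endpoint, and merge the vertices one at a time
using the Cauchy--Schwarz inequality. The factors $(1+|x|)^2$ are absorbed by
the norms of $\cS$. So a diagram is bounded by
\begin{equation}\label{diagram}
C\prod_{\text{edges }ij}(1+|t_i-t_j|)^{-\text{weight}} .
\end{equation}
Suppose that a vertex carries $\E D^jF$ and meets only long edges, $\beta_c$
of them of color $c$. Then it factors out of the diagram as the number
$J_\beta(F)$.

\begin{proof}[Proof of Lemma \ref{corr}]
We use Gaussian interpolation. Let $\xi^{(1)},\dots,\xi^{(r)}$ be independent
copies of $\xi$, and set
\[
\phi(u):=\E\prod_{i=1}^r(F_i\circ T^{t_i})
\big(\sqrt u\,\xi+\sqrt{1-u}\,\xi^{(i)}\big),\qquad u\in[0,1].
\]
The derivative $\phi^{(N)}(u)$ is a sum over ordered lists of $N$ pairs
$i<j$. Each term is the expectation of the diagram with these edges, whose
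vertices carry the Malliavin derivatives of the $F_i$ at the interpolated
noises. For polynomials this is Wick's formula, and it extends by density in
$\mathbb D^{N,p}$.

Suppose that all the numbers $1+|t_i-t_j|$ are of order $L$. Every edge has
weight at least $\delta$, so \eqref{diagram} and H\"older's inequality give
$\sup|\phi^{(N)}|=O(L^{-N\delta})$. Expand $\phi(1)$ by Taylor's formula at
$0$. At $u=0$ the vertices are independent, so they carry the expected
derivatives. The diagrams with only long edges contribute
\begin{equation}\label{long}
\sum_{(\gamma_{ij}):\ \sum_{i<j}|\gamma_{ij}|<N}\ \prod_{i<j}
\frac{\rho(t_j-t_i)^{\gamma_{ij}}}{\gamma_{ij}!}\ \prod_iJ_{\beta_i}(F_i),
\qquad \beta_i=\sum_{j\neq i}\gamma_{ij},
\end{equation}
where $\gamma_{ij}=\gamma_{ji}\in\mathbb N^d$.

For (1), take $r=2$ and $N=\lfloor2/\delta\rfloor+1$. The Taylor remainder
and all diagrams with a short edge are $O(L^{-1-\delta})$.

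For (2), take $N>r/\delta$, so that the Taylor remainder is negligible. Share
the decay of each edge equally between its endpoints. A vertex which meets a
short edge contributes $O(L^{-(1+\delta)/2})=o(L^{-w_i/2})$. Any other vertex
contributes $O(|J_{\beta_i}(F_{i,L})|L^{-[\beta_i]/2})=O(L^{-w_i/2})$. So the
diagrams with a short edge are negligible. After normalization, \eqref{long}
converges term by term to $\cE_s[P_1\otimes\dots\otimes P_r]$. The permitted
dependence of the noise on $L$ changes each $\rho_c(t_j-t_i)$ only by a
factor $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
Let $S_n=\sum_{t<n}F\circ T^t$ and fix $N>1/\delta$. By \eqref{diagram},
$\E\|D^NS_n\|^2\leq Cn$. Hence the chaoses of order larger than $M\geq N$
contribute at most $Cn/M$ to the variance of $S_n$. It therefore suffices to
treat finitely many chaoses.

We use the fourth moment theorem of Nualart and Peccati and its extension by
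Peccati and Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. Sequences in distinct
fixed chaoses converge jointly to independent normal variables if their
variances converge and their fourth cumulants tend to zero.

The $j$th chaos of $F$ has kernel $\E D^jF/j!$. The covariances and joint
fourth cumulants of its shifts are sums of connected diagrams on two and four
vertices. By the hypothesis on $F$, there is $\eta\in(0,\delta/2]$ such that,
in every nonzero diagram, the edges at each vertex have total weight at least
$1+2\eta$. In particular the covariances are summable, so the normalized
variances converge.

For four vertices, put $\Delta=1+\max|t_i-t_j|$ and
$\lambda_i=1+\min_{j\neq i}|t_i-t_j|$. Since the diagram is connected, some
edge satisfies $1+|t_i-t_j|\geq\Delta/3$. Take $\eta$ from its weight, and
share the remaining weight of every edge between its endpoints. Then
\eqref{diagram} is at most
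\[
C\Delta^{-\eta}\prod_{i=1}^4\lambda_i^{-(1+\eta)/2}.
\]
Join each vertex to its nearest neighbor, breaking ties by a fixed order on
pairs. The resulting graph consists of mutual pairs with trees attached. Sum
$\prod_i\lambda_i^{-(1+\eta)/2}$ over times in an interval of length $2L$,
starting from the leaves. A mutual pair contributes $O(L)$ and any other
vertex contributes $O(L^{1/2})$, so the sum is $O(L^2)$.

The configurations with $L/2<\Delta\leq L$ are covered by $O(n/L)$ such
intervals, and thus contribute $O(nL^{1-\eta})$. Summing over dyadic
$L\leq2n$ gives $O(n^{2-\eta})$. So the fourth cumulant of the $j$th chaos of
$n^{-1/2}S_n$ tends to zero.
\end{proof}

\end{document}
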